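# Removing the pole: a short proof of Crawley-Boevey's monodromy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawley-Boevey proved that monodromy is an equivalence between non-resonant connection systems on a Riemann surface quiver and representations of multiplicative preprojective relations. We give a short proof that uses only linear algebra and nonsingular linear differential equations. The main step is to subtract a polynomial in the local monodromy from the connection. This removes the pole and gives the local normal form at once.

## 1. The theorem

Vector spaces are complex and finite-dimensional, and bundles are holomorphic. Write $\mathrm e(x)=\exp(2\pi\sqrt{-1}\,x)$ for a number or an endomorphism $x$. A set $\Sigma\subseteq\mathbb C$ is *non-resonant* if distinct elements never differ by an integer, that is, if $\mathrm e$ is injective on $\Sigma$. A bundle map is *horizontal* if it commutes with the connections.

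Let $\Gamma$ be a *Riemann surface quiver with non-interfering arrows*. This is a Riemann surface $X$, not necessarily compact, with finitely many components $X_i$, together with finitely many arrows $a:p\to q$ between points of $X$, all heads and tails being distinct. Let $D$ be the set of heads and tails. Whenever we consider an arrow $a:p\to q$, we let $X_i$ and $X_j$ be the components containing $p$ and $q$. They may coincide.

Fix $\lambda\in\mathbb C^D$ and a non-resonant set $T$ with $0\in T$. Put
$$\sigma_p=\mathrm e(\lambda_p),\qquad S=\{\mathrm e(t)-1:t\in T\}.$$
Fix base points $b_i\in X_i\setminus D$ and, for each $p\in D\cap X_i$, an anticlockwise loop $\ell_p\in\pi_1(X_i\setminus D,b_i)$ around $p$. Loops are multiplied so that parallel transport is a homomorphism.

**The category $\mathcal C^T_{\Gamma,\lambda}$.** An object consists of a vector bundle $E$ on $X$, a connection $\nabla$ on $E$ with at most logarithmic poles on $D$, and linear maps $E_a:E_p\to E_q$ and $\nabla_a:E_q\to E_p$ for each arrow $a:p\to q$. We require
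$$\operatorname{Res}_p\nabla-\lambda_p=\nabla_aE_a,\qquad \lambda_q-\operatorname{Res}_q\nabla=E_a\nabla_a,\tag{1}$$
and that $E_a\nabla_a$ has eigenvalues in $T$. The rank of $E$ may depend on the component. Morphisms are horizontal bundle maps that commute with all $E_a$ and $\nabla_a$.

**The category $\operatorname{Rep}^S_\sigma\pi(\Gamma)$.** An object consists of representations $\rho_i:\pi_1(X_i\setminus D,b_i)\to \mathrm{GL}(V_i)$ and linear maps $\rho_a:V_i\to V_j$ and $\rho_a^*:V_j\to V_i$ for each arrow $a:p\to q$. We require
$$\sigma_p^{-1}\rho_i(\ell_p)^{-1}=1+\rho_a^*\rho_a,\qquad \sigma_q\rho_j(\ell_q)=1+\rho_a\rho_a^*,\tag{2}$$
and that $\rho_a\rho_a^*$ has eigenvalues in $S$. Morphisms are families of equivariant maps $V_i\to V_i'$ that commute with all $\rho_a$ and $\rho_a^*$.

Products $uv$ and $vu$ have the same nonzero eigenvalues, and $0$ lies in both $T$ and $S$. So the eigenvalue conditions hold for $\nabla_aE_a$ and $\rho_a^*\rho_a$ as well.

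**Monodromy Theorem** (Crawley-Boevey [3, Theorem 2]). *There is an equivalence of categories $\mathcal C^T_{\Gamma,\lambda}\to\operatorname{Rep}^S_\sigma\pi(\Gamma)$, in which $\rho_i$ is the monodromy representation of $\nabla$ on $X_i\setminus D$.*

## 2. Earlier proofs and what is new

The proof in [3] has an algebraic part and an analytic part. I know of no other proof of the whole theorem, but each part has other treatments.

**The algebraic part** compares (1) with (2). In [3] it uses the classification of indecomposable representations of a cyclic quiver and a comparison of dimensions of Hom spaces. A simpler method, by matrix logarithms, comes from the quiver description of regular holonomic $\mathcal D$-modules [7]. Zapf [8, §1.2] gives it in detail for eigenvalues in a particular strip. Lemmas 1 and 3 below are a condensed form of that method for arbitrary $T$, and I claim no novelty for them.

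**The analytic part** is the main difficulty. It says that a non-resonant logarithmic connection on a disc has the form $d+R\,dz/z$ with $R$ constant, and that morphisms between such connections are constant. In [3] this is deduced from the logarithmic Riemann–Hilbert correspondence [2, Theorem 6.1], which is quoted. I know three ways to supply the underlying analysis.

1. The classical proof constructs a formal gauge transformation term by term and then proves that it converges [6, §16].
2. Deligne's theory of logarithmic extensions rests on the moderate growth of horizontal sections near the pole [5, Chapter II].
3. Bischoff [1] avoids power series. He integrates the connection to a representation of a Lie groupoid, splits off the unipotent monodromy by a Jordan–Chevalley decomposition, and treats what remains by linearising a $\mathbb C^\times$-action. His method also covers resonant residues and reductive structure groups, which the Monodromy Theorem does not need.

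**What is new** is the proof of Lemma 2(a), and with it a proof of the whole theorem that assumes nothing about singular differential equations. The local monodromy $M$ is an automorphism of the bundle over the whole disc. Non-resonance provides a polynomial $P$ such that
$$\nabla-P(M)\,\frac{dz}{z}$$
has no pole, and any horizontal frame of this connection puts $\nabla$ in normal form. This one subtraction replaces the recursion and convergence proof in the first approach, the growth estimates in the second, and the decomposition and linearisation in the third.

Two ideas behind this step are known. The holomorphic extension of $M$ across the pole goes back to Deligne [5, Chapter II] and is used in [1, §3]. Subtracting a logarithm of the monodromy on the *punctured* disc is the usual way to construct Deligne's canonical extension. We make the subtraction on the given bundle over the *whole* disc, so there is no second extension to compare it with. I have not seen the normal form proved in this way.

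Besides linear algebra, the proof uses two textbook facts.

**(F1)** On a connected Riemann surface, parallel transport is an equivalence from vector bundles with a connection *without poles* to representations of the fundamental group [5, I.1–I.2]. In particular, such a bundle on a disc has a horizontal frame.

**(F2)** If a matrix $K(t,z)$ is continuous in $(t,z)$ and holomorphic in $z$, for $t\in[0,1]$ and $z$ in a disc, then the solution of $\partial_tY=KY$, $Y(0,z)=1$, is holomorphic in $z$. Indeed, it is the locally uniform limit of its Picard iterates.

## 3. Three lemmas

**Lemma 1.** *Let $\Sigma$ be non-resonant. An endomorphism $G$ with eigenvalues in $\mathrm e(\Sigma)$ equals $\mathrm e(A)$ for a unique $A$ with eigenvalues in $\Sigma$, and this $A$ is a polynomial in $G$. If $A$ and $A'$ have eigenvalues in $\Sigma$ and a linear map $f$ satisfies $f\,\mathrm e(A)=\mathrm e(A')f$, then $fA=A'f$.*

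*Proof.* Since $\mathrm e$ is injective on $\Sigma$, any such $A$ has the same generalised eigenspaces as $G$. Now $\exp$ is a bijection from nilpotent to unipotent endomorphisms, and its inverse is the terminating series $\log$. So on the generalised eigenspace of $G$ for $\mathrm e(s)$, where $s\in\Sigma$, there is exactly one solution:
$$A=s+\frac1{2\pi\sqrt{-1}}\log\big(\mathrm e(-s)G\big).$$
The projections onto these spaces are polynomials in $G$, hence so is $A$. Applying this to $A\oplus A'$ gives a single polynomial $P$ with $A=P(\mathrm e(A))$ and $A'=P(\mathrm e(A'))$. The last assertion follows. ∎

Let $\Delta=\{|z|<2\}$ and $\Delta^*=\Delta\setminus\{0\}$. For $R\in\operatorname{End}V$, consider the connection $d+R\,dz/z$ on the trivial bundle $\mathcal O_\Delta\otimes V$. Its local horizontal sections on $\Delta^*$ are $z^{-R}v$ with $v\in V$, so its monodromy is $\mathrm e(-R)$.

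**Lemma 2.** *Let $\Sigma$ be non-resonant.*

*(a) Let $\nabla$ be a connection on a bundle $E$ over $\Delta$, with at most a logarithmic pole at $0$, whose residue $R$ has eigenvalues in $\Sigma$. Then $\nabla=d+R\,dz/z$ in some trivialisation of $E$ over $\Delta$.*

*(b) If $R$ and $R'$ have eigenvalues in $\Sigma$, then every horizontal map over $\Delta^*$ from $d+R\,dz/z$ to $d+R'\,dz/z$ is a constant $f$ with $fR=R'f$.*

*Proof.* (a) For $z\neq0$, let $M(z)\in \mathrm{GL}(E_z)$ be parallel transport around the circle $t\mapsto\mathrm e(t)z$, $0\le t\le1$. Any path in $\Delta^*$ conjugates the circle through its start into the circle through its end, up to homotopy. So $M$ commutes with parallel transport, and is a horizontal endomorphism of $E$ over $\Delta^*$.

In a frame near $0$, write $\nabla=d+C(z)\,dz/z$ with $C$ holomorphic and $C(0)=R$. Then $M(z)=Y(1,z)$, where
$$\partial_tY=-2\pi\sqrt{-1}\;C\big(\mathrm e(t)z\big)\,Y,\qquad Y(0,z)=1.$$
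This equation has no singularity at $z=0$, where its coefficient is the constant $-2\pi\sqrt{-1}\,R$. By (F2), $M$ extends holomorphically to $\Delta$, with $M(0)=\mathrm e(-R)$.

By Lemma 1 for $-\Sigma$, there is a polynomial $P$ with $P(\mathrm e(-R))=R$. Then $L=P(M)$ is a holomorphic endomorphism of $E$ that commutes with $\nabla$, and $L(0)=R$. Hence the connection
$$\nabla^0=\nabla-L\,\frac{dz}z$$
has no pole, and it too commutes with $L$. By (F1), there is a frame over $\Delta$ in which $\nabla^0=d$. In this frame $dL=0$, so $L$ is the constant $R$ and $\nabla=d+R\,dz/z$.

(b) The value $f$ of the map at $z=1$ intertwines the monodromies $\mathrm e(-R)$ and $\mathrm e(-R')$. By Lemma 1, $fR=R'f$, so the constant map $f$ is horizontal. It agrees with the given map at $z=1$, and therefore on all of $\Delta^*$. ∎

The entire function $\varphi(t)=(\mathrm e(t)-1)/t$ vanishes only at the nonzero integers. None of these lies in $T$, because $T$ is non-resonant and contains $0$. So $\varphi(A)$ is invertible whenever $A$ has eigenvalues in $T$.

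**Lemma 3.** *Let $A\in\operatorname{End}V$ and $B\in\operatorname{End}W$ have eigenvalues in $T$. Let $u:V\to W$ and $v:W\to V$ be linear, and put $w=\varphi(A)v$. Then*
$$\big(A=vu\ \text{ and }\ B=uv\big)\iff\big(\mathrm e(A)=1+wu\ \text{ and }\ \mathrm e(B)=1+uw\big).$$

*Proof.* The left side implies $uA=Bu$. The right side implies $u\,\mathrm e(A)=\mathrm e(B)u$, and hence also $uA=Bu$, by Lemma 1. So we may assume $uA=Bu$, which gives $uw=\varphi(B)uv$. The right side then reads
$$\varphi(A)A=\varphi(A)vu,\qquad\varphi(B)B=\varphi(B)uv.$$
Cancel the invertible factors $\varphi(A)$ and $\varphi(B)$. ∎

## 4. Proof of the theorem

Choose disjoint coordinate discs $\Delta_p\cong\Delta$ centred at the points $p\in D$. For $p\in D\cap X_i$, choose a path $\gamma_p$ in $X_i\setminus D$ from $b_i$ to the point $z=1$ of $\Delta_p$, such that $\ell_p$ is represented by going along $\gamma_p$, around the unit circle, and back.

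**The functor.** Given an object of $\mathcal C^T_{\Gamma,\lambda}$, let $V_i=E_{b_i}$ and let $\rho_i$ be the monodromy representation. By (1), the residue has eigenvalues in $\lambda_p+T$ at a tail $p$, and in $\lambda_q-T$ at a head $q$. These sets are non-resonant.

For each $p\in D\cap X_i$, Lemma 2(a) and a constant change of frame give a trivialisation $E|_{\Delta_p}\cong\mathcal O\otimes V_i$ in which
$$\nabla=d+R_p\frac{dz}z\ \text{ with $R_p$ constant, and transport along $\gamma_p$ is }1_{V_i}.\tag{3}$$
It is unique by Lemma 2(b). Use it to identify $E_p$ with $V_i$. Then $\operatorname{Res}_p\nabla=R_p$ and $\rho_i(\ell_p)=\mathrm e(-R_p)$.

For each arrow $a:p\to q$, put
$$A_a=R_p-\lambda_p,\qquad B_a=\lambda_q-R_q,\qquad \rho_a=E_a,\qquad\rho_a^*=\varphi(A_a)\nabla_a.\tag{4}$$
The left sides of (1) are $A_a$ and $B_a$, and the left sides of (2) are $\mathrm e(A_a)$ and $\mathrm e(B_a)$. So Lemma 3 says exactly that (1) is equivalent to (2). Moreover $\rho_a\rho_a^*=\mathrm e(B_a)-1$ has eigenvalues in $S$. We have therefore defined an object of $\operatorname{Rep}^S_\sigma\pi(\Gamma)$.

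**Morphisms.** Take two objects, and mark the data of the second with primes. By (F1), families of equivariant maps $f_i:V_i\to V_i'$ correspond bijectively to horizontal maps $\theta:E\to E'$ over $X\setminus D$, through $f_i=\theta_{b_i}$.

By Lemma 2(b) and (3), on the punctured disc at $p\in D\cap X_i$ such a $\theta$ is the constant $f_i$, and $f_iR_p=R_p'f_i$. So $\theta$ extends uniquely to a horizontal map over $X$, with $\theta_p=f_i$. For each arrow $a:p\to q$ we have $f_iA_a=A_a'f_i$, and so
$$f_j\rho_a-\rho_a'f_i=\theta_qE_a-E_a'\theta_p,\qquad f_i\rho_a^*-\rho_a^{\prime*}f_j=\varphi(A_a')\big(\theta_p\nabla_a-\nabla_a'\theta_q\big).$$
Since $\varphi(A_a')$ is invertible, $\theta$ is a morphism if and only if $(f_i)$ is. Thus $\theta\mapsto(\theta_{b_i})$ makes our construction a fully faithful functor.

**Essential surjectivity.** Take an object of $\operatorname{Rep}^S_\sigma\pi(\Gamma)$. For each arrow $a:p\to q$, Lemma 1 gives $A_a$ and $B_a$ with eigenvalues in $T$ such that
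$$\mathrm e(A_a)=1+\rho_a^*\rho_a,\qquad \mathrm e(B_a)=1+\rho_a\rho_a^*.$$
Solve (4) for $R_p$, $R_q$, $E_a$ and $\nabla_a$. As the arrows are non-interfering, this defines exactly one $R_p$ for each $p\in D$. By (2), $\rho_i(\ell_p)=\mathrm e(-R_p)$ for every $p\in D\cap X_i$.

By (F1), there is a bundle with connection on $X\setminus D$ with fibres $V_i$ at $b_i$ and monodromy $\rho_i$. Identify its fibre at the point $z=1$ of $\Delta_p$ with $V_i$ by transport along $\gamma_p$. Its monodromy around the unit circle is then $\mathrm e(-R_p)$. By (F1) on $\Delta_p^*$, this identification extends to a horizontal isomorphism with $(\mathcal O\otimes V_i,\ d+R_p\,dz/z)$ over $\Delta_p^*$.

Glue in the trivial bundles over the discs $\Delta_p$ along these isomorphisms. The result is a bundle $E$ on $X$ with a logarithmic connection and trivialisations satisfying (3). By Lemma 3, the maps $E_a$ and $\nabla_a$ satisfy (1), and $E_a\nabla_a=B_a$ has eigenvalues in $T$. This is an object of $\mathcal C^T_{\Gamma,\lambda}$, and by (4) the functor sends it to the given object. ∎

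**Remark.** Since $A_a=\nabla_aE_a$, formula (4) expands to
$$\rho_a^*=\sum_{n\ge1}\frac{(2\pi\sqrt{-1})^n}{n!}\,\nabla_a(E_a\nabla_a)^{n-1},$$
which is the formula in [3]. The proof never compares eigenvalues belonging to different arrows. It therefore also proves the variant mentioned in [3], in which each arrow has its own set $T$.

## 5. The compact case

For completeness we derive the formulation in terms of multiplicative preprojective algebras. The change of variables is Crawley-Boevey's [3, Proposition 2].

Let $Q$ be a quiver. Its double has a reverse arrow $x^*$ for each arrow $x$ of $Q$. Put $x^{**}=x$, $\epsilon(x)=1$ and $\epsilon(x^*)=-1$. A representation of the multiplicative preprojective algebra $\Lambda^{\mathbf q}(Q)$ is a representation of the double in which $1+xx^*$ is invertible for every arrow $x$ of the double, and
$$\prod_{x\text{ with head }i}(1+xx^*)^{\epsilon(x)}=\mathbf q_i\qquad\text{at each vertex }i.\tag{5}$$
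The product is taken in a fixed order, and up to isomorphism the algebra does not depend on that order [4, §2].

Suppose that $X$ is compact and that $X_i$ has genus $g_i$. Let $Q$ have a vertex $i$ for each component, an arrow $a:i\to j$ for each arrow $a:p\to q$ of $\Gamma$, and $g_i$ extra loops at $i$. Put $\mathbf q_i=\prod_{p\in D\cap X_i}\sigma_p$.

**Corollary.** *The category $\mathcal C^T_{\Gamma,\lambda}$ is equivalent to the category of representations of $\Lambda^{\mathbf q}(Q)$ in which the extra loops are invertible and $aa^*$ has eigenvalues in $S$ for each arrow $a$ of $\Gamma$. If $T$ is a transversal to $\mathbb Z$ in $\mathbb C$, the eigenvalue condition is automatic.*

*Proof.* Apply the theorem with loops $\ell_p$ taken from standard presentations
$$\pi_1(X_i\setminus D,b_i)=\Big\langle\alpha_k,\beta_k,\ell_p\ \Big|\ \prod_{k=1}^{g_i}(\alpha_k\beta_k)(\beta_k\alpha_k)^{-1}\prod_{p\in D\cap X_i}\ell_p=1\Big\rangle .$$
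Represent the $k$th extra loop at $i$ and its reverse by $\tau_k=\rho_i(\alpha_k)$ and $\tau_k^*=\rho_i(\beta_k)-\rho_i(\alpha_k)^{-1}$. Then
$$\rho_i(\alpha_k\beta_k)=1+\tau_k\tau_k^*,\qquad\rho_i(\beta_k\alpha_k)=1+\tau_k^*\tau_k.$$
This substitution is a bijection from pairs of invertible maps to pairs $(\tau_k,\tau_k^*)$ for which $\tau_k$, $1+\tau_k\tau_k^*$ and $1+\tau_k^*\tau_k$ are invertible.

Represent $a$ and $a^*$ by $\rho_a$ and $\rho_a^*$, and eliminate the $\rho_i(\ell_p)$ using (2). Their invertibility becomes that of $1+aa^*$ and $1+a^*a$, and the group relation becomes (5). Both substitutions leave the morphisms unchanged.

Finally, if $T$ is a transversal then $S=\mathbb C\setminus\{-1\}$, and $-1$ is not an eigenvalue of $aa^*$ because $1+aa^*$ is invertible. ∎
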